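\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[The Ising model on line graphs and edge covers]{Elementary proofs for the zeros of the Ising model on line graphs and of the edge cover polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a proof, less than a page long, that the anti-ferromagnetic Ising partition function of a line graph has only negative real roots. It uses nothing beyond the logarithmic derivative of a polynomial and the continuity of roots. We also give short direct proofs of the theorems of Bencs, Csikv\'ari and Regts on the Fisher zeros of this model and on the roots of the edge cover polynomial.
\end{abstract}

\maketitle

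\section{Introduction}
A zero-free region for a partition function has consequences in both physics and computer science. It excludes phase transitions in the sense of Yang and Lee~\cite{YL}, and on graphs of bounded degree it often leads to a deterministic approximation algorithm~\cite{Bar,PR}. Bencs, Csikv\'ari and Regts~\cite{BCR} established such regions for the anti-ferromagnetic Ising model on line graphs and for the edge cover polynomial, using Schur--Szeg\H{o} composition and Asano contraction. This note proves their theorems from first principles.

\subsection*{The Ising model on line graphs}
For a finite simple graph $G$ and $U\subseteq V(G)$, write $\delta(U)$ for the set of edges having exactly one end in $U$. The Ising partition function is
\[
 Z_G(z,b)=\sum_{U\subseteq V(G)}z^{|U|}b^{|\delta(U)|},
\]
and the model is anti-ferromagnetic when $b>1$. We denote the line graph of $G$ by $L(G)$. Our main purpose is to give a simple proof of the following result, which is Theorem~1.1 of~\cite{BCR}.

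\begin{theorem}\label{th:main}
For every graph $G$ and every $b\ge1$, the polynomial $Z_{L(G)}(z,b)$ has only negative real roots.
\end{theorem}

We know of two earlier proofs. Both show that the polynomials $\sum_j\binom dj b^{j(d-j)}z^j$ are real rooted, and then pass to $L(G)$ by a general theorem. In~\cite{BCR} the first step is an interlacing induction, later generalized by Chen, Liu and Vigoda~\cite{CLV}. The second step is a theorem of Wagner~\cite{Wag}, which rests on the Grace--Szeg\H{o}--Walsh theorem. The result is also contained in earlier work of Lebowitz, Ruelle and Speer~\cite[Theorems~2.1 and~3.1]{LRS}, who use Grace's theorem and the Asano--Ruelle lemma in both steps.

The proof below needs neither step, and no form of Grace's theorem or of Asano contraction. We take from Wagner the idea of inserting weights into the product $\prod_{uv}(1+x_ux_v)$ one vertex at a time; see also~\cite{BB}. As in~\cite{LRS}, we approximate $b^{j(d-j)}$ by powers of $1+\varepsilon j(d-j)$. The simplification comes from the identity
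\begin{equation}\label{eq:factor}
 a(a+d)+j(d-j)=(a+j)(a+d-j).
\end{equation}
It shows that the approximate weight can be inserted by applying one first-order operator twice, and a logarithmic derivative controls the effect of that operator on the zeros. Composing such operators and passing to a limit is a classical device of Laguerre; see~\cite[Part~V]{PS}.

A perturbation estimate then gives the result on Fisher zeros \cite[Theorem~1.2]{BCR}, with an explicit open neighborhood of $[1,\infty)$.

\begin{theorem}\label{th:fisher}
Let $\Delta\ge2$ and $0<\alpha<\pi/2$, and put
\[
 U_{\Delta,\alpha}=\left\{b_0e^{\tau}\;\middle|\; b_0\ge1,\ \tau\in\mathbb C,\ |\tau|<\frac{4}{\Delta^{2}}\log\left(1+\sin^{\Delta}\frac\alpha2\right)\right\}.
\]
If all degrees of $G$ are at most $\Delta$, then $Z_{L(G)}(z,b)\ne0$ whenever $b\in U_{\Delta,\alpha}$ and $|\arg z|<\pi-2\alpha$.
\end{theorem}

\subsection*{Edge cover polynomial}
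Let $\mathcal H=(V,E)$ be a hypergraph, possibly with repeated edges. A set $F\subseteq E$ \emph{covers} $W\subseteq V$ if every vertex of $W$ lies in a member of $F$. The edge cover polynomial $\mathcal E(\mathcal H,z)$ is the sum of $z^{|F|}$ over all $F$ that cover $V$. The next statement contains Theorems~1.4 and~1.5 of~\cite{BCR}.

\begin{theorem}\label{th:cover}
Suppose that $\mathcal H$ has no isolated vertices and that its edges have size at most $k$, where $k\ge1$. Then every root $z$ of $\mathcal E(\mathcal H,z)$ belongs to
\[
 \{-(1-\alpha)^k\mid |\alpha|\le1\}.
\]
In particular $|z|\le2^k$, and this inequality is strict when $k\ge2$.
\end{theorem}

Our proof is a single induction, which runs the recursion of Lin, Liu and Lu~\cite{LLL} with a complex weight. Recursions of this kind were applied to the zeros of the dual object, the hypergraph independence polynomial, by Galvin, McKinley, Perkins, Sarantis and Tetali~\cite{GMPST} and by Bencs and Buys~\cite{BeBu}. The latter paper gives the bound $|z|<k^k/(k-1)^{k-1}$ for $k\ge2$, which is better than $2^k$ when $k\ge3$. The point here is that one argument yields the disk, the cardioid for $k=2$, and the exclusion of $z=-4$, which are proved separately in~\cite{BCR}.

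\subsection*{Organization}
Section~\ref{sec:prelim} contains two lemmas in one variable. Theorems~\ref{th:main} and~\ref{th:fisher} are deduced in Section~\ref{sec:ising}. Section~\ref{sec:cover}, which is independent of these, treats edge covers, and Section~\ref{sec:remarks} has two remarks on the hypotheses.

\section{Preliminaries}\label{sec:prelim}
Let $\mathbb H=\{x\in\mathbb C\mid\operatorname{Re}x>0\}$. This set is closed under sums and reciprocals. We call a complex polynomial \emph{stable} if its value is nonzero whenever all its variables lie in $\mathbb H$. In particular, the zero polynomial is not stable. When we write $f(x)=\sum_{j=0}^dc_jx^j$, we allow $c_d=0$.

\begin{lemma}\label{lem:R}
If $f(x)=\sum_{j=0}^dc_jx^j$ is stable and $a>0$, then
\[
 (Rf)(x):=\sum_{j=0}^d(a+j)c_jx^{d-j}
\]
is stable.
\end{lemma}

\begin{proof}
Let $x\in\mathbb H$. Summing over the roots $r$ of $f$ with multiplicity, we have
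\[
 \frac{x^{d-1}(Rf)(1/x)}{f(x)}=\frac ax+\frac{f'(x)}{f(x)}=\frac ax+\sum_r\frac1{x-r}.
\]
Since $\operatorname{Re}r\le0$, every term on the right lies in $\mathbb H$. Hence $(Rf)(1/x)\ne0$, and $1/x$ is an arbitrary point of $\mathbb H$.
\end{proof}

\begin{lemma}\label{lem:weight}
If $f(x)=\sum_{j=0}^dc_jx^j$ is stable and $b\ge1$, then $g(x)=\sum_{j=0}^db^{j(d-j)}c_jx^j$ is stable.
\end{lemma}

\begin{proof}
We may assume $b>1$. Given $n\ge1$, choose $a>0$ with $a(a+d)=n/\log b$. For these $a$ and $d$, the operator $R^2$ multiplies $c_j$ by $(a+j)(a+d-j)$. By~\eqref{eq:factor},
\[
 g_n(x):=\sum_{j=0}^d\left(1+\frac{j(d-j)\log b}{n}\right)^{n}c_jx^j
\]
is therefore a positive multiple of $R^{2n}f$, which is stable by Lemma~\ref{lem:R}. Now $g_n\to g$, and all these polynomials have the same degree as $f$. By continuity of roots, $g$ has no root in the open set $\mathbb H$.
\end{proof}

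\section{The anti-ferromagnetic Ising model on line graphs}\label{sec:ising}
Let $G=(V,E)$. For $F\subseteq E$, let $d_F(v)$ be the number of edges of $F$ at the vertex $v$, and put $d(v)=d_E(v)$. With a variable $x_v$ for each vertex, define
\[
 P_b(\mathbf x)=\sum_{F\subseteq E}\ \prod_{v\in V}b^{\,d_F(v)(d(v)-d_F(v))}\,x_v^{d_F(v)}.
\]
An edge of the cut $\delta(F)$ in $L(G)$ consists of an edge in $F$ and an edge outside $F$ that meet at a vertex, and this vertex is unique. So $|\delta(F)|=\sum_vd_F(v)(d(v)-d_F(v))$. Since also $\sum_vd_F(v)=2|F|$, we get
\begin{equation}\label{eq:ZP}
 Z_{L(G)}(x^2,b)=P_b(x,\dots,x).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The polynomial $P_1(\mathbf x)=\prod_{uv\in E}(1+x_ux_v)$ is stable, because a product of two points of $\mathbb H$ is never a negative real number. We turn $P_1$ into $P_b$ by visiting the vertices in turn, and at $v$ multiplying the coefficient of $x_v^j$ by $b^{j(d(v)-j)}$ for $0\le j\le d(v)$. Each step preserves stability: fix the other variables at arbitrary points of $\mathbb H$ and apply Lemma~\ref{lem:weight} with $d=d(v)$. Thus $P_b$ is stable.

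Every $z\notin(-\infty,0]$ is the square of a point of $\mathbb H$, so $Z_{L(G)}(z,b)\ne0$ by~\eqref{eq:ZP}. Finally, $Z_{L(G)}(0,b)=1$.
\end{proof}

\subsection{Fisher zeros}
Fix $0<\alpha<\pi/2$, and write $s=\sin(\alpha/2)$ and $\mathcal S=\{x\ne0\mid|\arg x|<\pi/2-\alpha\}$.

\begin{lemma}\label{lem:perturb}
If $f(x)=\sum_{j=0}^dc_jx^j$ is stable and $|w_j-1|<s^d$ for all $j$, then $\sum_{j=0}^dw_jc_jx^j$ has no root in $\mathcal S$.
\end{lemma}

\begin{proof}
Let $x\in\mathcal S$. Each root $r$ of $f$ is zero or makes an angle at least $\alpha$ with $x$, so
\[
 |x-r|^2\ge|x|^2+|r|^2-2|x||r|\cos\alpha=s^2(|x|+|r|)^2+(1-s^2)(|x|-|r|)^2.
\]
Hence $|x|+|r|\le|x-r|/s$. Writing $f(x)=c\prod_r(x-r)$, we obtain
\[
 \sum_j|c_j||x|^j\le|c|\prod_r(|x|+|r|)\le s^{-d}|f(x)|.
\]
It follows that $\bigl|\sum_jw_jc_jx^j-f(x)\bigr|<|f(x)|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fisher}]
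Write $b=b_0e^\tau$ as in the definition of $U_{\Delta,\alpha}$. We have just seen that $P_{b_0}$ is stable. We turn it into $P_b$ one vertex at a time, using the multipliers $w_j=e^{\tau j(d-j)}$ at a vertex of degree $d$. They satisfy
\[
 |w_j-1|\le e^{|\tau|\Delta^2/4}-1<s^\Delta\le s^d.
\]
By Lemma~\ref{lem:perturb} and induction, the polynomial after each step is nonzero whenever the variables of the visited vertices lie in $\mathcal S$ and the others lie in $\mathbb H$. Thus $P_b$ has no zero in $\mathcal S^V$. As $x$ runs through $\mathcal S$, its square runs through the sector $|\arg z|<\pi-2\alpha$, and~\eqref{eq:ZP} completes the proof.
\end{proof}

\section{Edge cover polynomial}\label{sec:cover}
Let $\mathcal H=(V,E)$ and $k$ be as in Theorem~\ref{th:cover}. Put $D=\{w\in\mathbb C\mid|w-1|<1\}$ and
\[
 \Omega_k=\{-w_1w_2\cdots w_k\mid w_1\in\overline D,\ w_2,\dots,w_k\in D\}.
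\]
Fix $z\notin\Omega_k$. As $1\in D$, we have $z\ne-1$, and
\begin{equation}\label{eq:expand}
 |1+z/p|>1\quad\text{for every product $p$ of at most $k-1$ elements of $D$,}
\end{equation}
since otherwise $-z/p\in\overline D$. For $A\subseteq E$ and $W\subseteq V$, let $C(A,W)$ be the sum of $z^{|F|}$ over all $F\subseteq A$ that cover $W$.

\begin{lemma}\label{lem:cover}
If $A$ covers $W$, then $C(A,W)\ne0$, and $C(A,W)/C(A,W-v)\in D$ for every $v\in W$.
\end{lemma}

\begin{proof}
We use induction on $|A|+|W|$. If $W=\emptyset$, then $C(A,W)=(1+z)^{|A|}\ne0$. Otherwise let $v\in W$ and $X=W-v$. By induction, $C(A,X)\ne0$.

We claim that if $v\in e\in B\subseteq A$, then
\[
 |C(B-e,X)|\le|C(B,X)|,
\]
with equality only if both sides vanish. This is clear if the left side is zero. If it is not, then $B-e$ covers $X$. Removing the vertices of $e\cap X$ from $X$ one by one, we see by induction that $p=C(B-e,X)/C(B-e,X\setminus e)$ is a product of $|e\cap X|\le k-1$ elements of $D$. Splitting according to whether $e$ is used gives
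\[
 C(B,X)=C(B-e,X)+z\,C(B-e,X\setminus e)=(1+z/p)\,C(B-e,X),
\]
and the claim follows from~\eqref{eq:expand}.

Now delete from $A$ the edges containing $v$, one at a time, and call the result $A'$. There is at least one such edge, so the claim gives $|C(A',X)|<|C(A,X)|$. Since $C(A,W)=C(A,X)-C(A',X)$, the ratio $C(A,W)/C(A,X)$ lies in $D$. In particular it is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cover}]
Lemma~\ref{lem:cover} with $A=E$ and $W=V$ shows that every root has the form $-w_1\cdots w_k\in\Omega_k$. Its absolute value is at most $2^k$, and is less than $2^k$ if $k\ge2$, because then $|w_2|<2$.

In polar coordinates, $\overline D$ is given by $|\theta|\le\pi/2$ and $0\le\rho\le2\cos\theta$. Write $w_j=\rho_je^{i\theta_j}$ in this form. Let $\rho$ be the geometric mean of the $\rho_j$ and $\theta$ the arithmetic mean of the $\theta_j$. The cosine is concave on $[-\pi/2,\pi/2]$, so
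\[
 \rho\le\frac1k\sum_{j=1}^k\rho_j\le\frac2k\sum_{j=1}^k\cos\theta_j\le2\cos\theta.
\]
Hence $w=\rho e^{i\theta}$ lies in $\overline D$, and the root equals $-w^k$.
\end{proof}

\section{Further remarks}\label{sec:remarks}
The proof of Theorem~\ref{th:main} treats each vertex separately. It therefore applies unchanged when each vertex $v$ has its own parameter $b_v\ge1$, which recovers the multivariate stability statement in~\cite[Section~4]{BCR}. Starting from $\prod_{uv}(1+\lambda_{uv}x_ux_v)$, one can also give each edge a weight $\lambda_{uv}>0$.

The statement of Theorem~\ref{th:fisher} in~\cite{BCR} includes $\alpha=0$, although its proof there assumes $\alpha>0$. This endpoint has to be left out. For the path $G$ with two edges, $Z_{L(G)}(z,b)=1+2bz+z^2$. If $b$ is not real, then neither root is real, so both satisfy $|\arg z|<\pi$. Thus no open set of parameters $b$ works for $\alpha=0$.

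\end{document}
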